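\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\mathchardef\nn=12854\hss$#1\nn$\kern1.4\wd0\hss}\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}{\mathop{\mathpalette\Ind{}}\nolimits}
\newcommand{\nind}{\mathop{\mathpalette\Notind{}}\nolimits}
\newcommand{\tp}{\mathrm{tp}}

\title{A short proof of the transitivity of Kim-independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

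\begin{abstract}
We give a short proof of the theorem of Kaplan and Ramsey that NSOP$_{1}$ is equivalent both to the transitivity of Kim-independence over models and to the witnessing of Kim-dividing by $\ind^{K}$-Morley sequences. Witnessing is proved first, over a single model, from the strengthened independence theorem. Transitivity then follows in one paragraph. The argument constructs no Morley trees and does not use local character.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kim-independence does for NSOP$_{1}$ theories much of what non-forking does for simple ones. Following work of Chernikov and Ramsey \cite{CR16}, it was introduced by Kaplan and Ramsey \cite{KR20}, who proved that, over models of an NSOP$_{1}$ theory, it satisfies Kim's lemma, symmetry, and the independence theorem. Kruckman and Ramsey strengthened the independence theorem \cite{KrR18}, and Kaplan, Ramsey, and Shelah established local character on a club \cite{KRS19}. Base monotonicity fails in general, which makes it hard to compare independence over two different models. Transitivity was therefore the last of the basic properties to be settled, by the main theorem of \cite{KR21}:

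\begin{thm*}[Kaplan--Ramsey]
For a complete theory $T$, the following are equivalent:
\begin{enumerate}
\item $T$ is NSOP$_{1}$.
\item Transitivity: for all models $M \prec N$ of $T$, if $a \ind^{K}_{M} N$ and $a \ind^{K}_{N} b$, then $a \ind^{K}_{M} Nb$.
\item Witnessing: for every $M \models T$, every $\ind^{K}$-Morley sequence $\langle b_{i} : i < \omega \rangle$ over $M$, and every formula $\varphi(x;b_{0})$ that Kim-divides over $M$, the set $\{\varphi(x;b_{i}) : i < \omega\}$ is inconsistent.
\end{enumerate}
\end{thm*}

We give a new proof of this theorem. The implication (1)$\implies$(3) is contained in Theorem \ref{witnessing}, the implication (1)$\implies$(2) is Theorem \ref{transitivity}, and both converses are in Proposition \ref{converse}.

The proof in \cite{KR21} begins with transitivity. It builds a sequence that is tree Morley over $M$ and $\ind^{K}$-Morley over $N$, by a transfinite construction of indiscernible trees that uses the modeling property and the Erd\H{o}s--Rado theorem. Witnessing is then deduced from transitivity and local character, using a continuous chain of models of uncountable length. The later proofs of transitivity over arbitrary sets under the existence axiom \cite{CKR23} and in positive logic \cite{DK22} also go through tree constructions.

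Here the order is reversed, and the main step involves only one base model. Given a Kim-independent sequence $\langle a_{i} : i < \omega \rangle$, we build a companion sequence $\langle b_{i} : i < \omega \rangle$ in which $b_{i}$ has the same type as $a_{i}$ over all the earlier terms of both sequences. By NSOP$_{1}$, a formula that is $k$-inconsistent along the $b_{i}$ is inconsistent along the $a_{i}$. We also arrange that successive \emph{pairs} of the $b_{i}$ form an independent sequence in a prescribed type. This reduces witnessing for $\varphi(x;y)$ to witnessing for $\varphi(x;y) \wedge \varphi(x;y')$. The second formula becomes inconsistent along an invariant Morley sequence in half as many steps as the first, so an induction finishes the proof.

The only results about NSOP$_{1}$ that we quote are Facts \ref{array} and \ref{basic} below. They come from \cite{KR20} and \cite{KrR18}, and the proof in \cite{KR21} uses all of them as well. Trees occur in the published proofs of these facts, but we need none of that machinery here. The converse implications are proved from the definition of SOP$_{1}$.

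Some ideas are borrowed, although we prove what we need of them. The device of applying the strengthened independence theorem repeatedly along an independent sequence is from \cite[Lemma 2.16]{KrR18}, and it reappears in \cite[Lemma 3.2]{KR21}. The use of a reversed coheir sequence in Section \ref{transitivity section} is from \cite[Lemma 3.1]{KR21}, which goes back to \cite{KRS19}. Lemma \ref{coheir} is a variant of \cite[Proposition 3.14]{KR20}, proved by the pigeonhole argument of \cite[Section 5]{CR16}, and (3)$\implies$(1) was already known from that proposition. To our knowledge, the companion sequence, the halving induction, and the saturation argument for (2)$\implies$(1) are new.

\section{Preliminaries}

We work in a monster model $\mathbb{M}$ of a complete $L$-theory $T$, and $M$, $N$ denote small elementary submodels. Tuples denoted by lower-case letters are finite. This loses nothing in the main theorem, since Kim-independence is monotone and has finite character. We say that $\varphi(x;y)$ is \emph{consistent along} a sequence $\langle a_{i} : i \in I \rangle$ if $\{\varphi(x;a_{i}) : i \in I\}$ is consistent, and likewise for \emph{inconsistent} and \emph{$k$-inconsistent}.

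\subsection{SOP$_{1}$ and invariant types}

\begin{defn} \cite{DS04} \label{sop1}
The theory $T$ has \emph{SOP$_{1}$} if there are a formula $\varphi(x;y)$ and tuples $(a_{\eta})_{\eta \in 2^{<\omega}}$ such that $\varphi$ is consistent along every branch, and $\varphi(x;a_{\nu \frown 1}) \wedge \varphi(x;a_{\eta})$ is inconsistent whenever $\nu \frown 0 \unlhd \eta$. Otherwise $T$ is \emph{NSOP$_{1}$}.
\end{defn}

\begin{fact} \cite[Lemma 2.3]{KR20} \label{array}
Let $\varphi(x;y) \in L(M)$, and suppose $a_{i} \equiv_{Ma_{<i}b_{<i}} b_{i}$ for all $i < \omega$. If $\varphi$ is consistent along $\langle a_{i} : i < \omega \rangle$ and, for some $k < \omega$, is $k$-inconsistent along $\langle b_{i} : i < \omega \rangle$, then $T$ has SOP$_{1}$.
\end{fact}

The cited lemma is stated without parameters. To obtain the version above, append the parameters of $\varphi$ to each $a_{i}$ and $b_{i}$.

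Let $q$ be a global $M$-invariant type and let $A \supseteq M$. A \emph{Morley sequence in $q$ over $A$} is a sequence $\langle b_{i} : i < \omega \rangle$ with $b_{i} \models q|_{Ab_{<i}}$ for all $i$. It is $A$-indiscernible, and its type over $A$ depends only on $q$. As $A$ varies, the types over $A$ of the first $n$ terms form a global $M$-invariant type $q^{\otimes n}$. Grouping a Morley sequence in $q$ into consecutive pairs gives a Morley sequence in $q^{\otimes 2}$.

We write $a \ind^{u}_{M} B$ if $\tp(a/MB)$ is finitely satisfiable in $M$. Any partial type that is finitely satisfiable in $M$, and in particular any type over $M$, extends to a global type $q$ that is finitely satisfiable in $M$. Such a $q$ is $M$-invariant, and each $q^{\otimes n}$ is again finitely satisfiable in $M$.

\subsection{Kim-independence}

\begin{defn}
Let $M$ be a model.
\begin{enumerate}
\item For $\varphi(x;y) \in L(M)$, the formula $\varphi(x;b)$ \emph{Kim-divides} over $M$ if $\varphi$ is inconsistent along a Morley sequence over $M$ in some global $M$-invariant extension of $\tp(b/M)$.
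\item A formula or type \emph{Kim-forks} over $M$ if it implies a finite disjunction of formulas that Kim-divide over $M$. We write $A \ind^{K}_{M} B$ if $\tp(A/MB)$ does not Kim-fork over $M$.
\item For $p \in S(M)$, an \emph{independent sequence in $p$} is a finite or infinite sequence $a_{0}, a_{1}, \ldots$ of realizations of $p$ with $a_{i} \ind^{K}_{M} a_{<i}$ for all $i$. It is an \emph{$\ind^{K}$-Morley sequence over $M$} if it is also infinite and $M$-indiscernible.
\end{enumerate}
\end{defn}

Kim-forking implies forking, and a global $M$-invariant type $q$ does not fork over $M$. So in any theory, $a \models q|_{MB}$ implies $a \ind^{K}_{M} B$. In particular, $\ind^{u}$ implies $\ind^{K}$, and a Morley sequence in $q$ over $M$ is $\ind^{K}$-Morley over $M$.

\begin{fact} \label{basic}
Assume $T$ is NSOP$_{1}$ and $M \models T$.
\begin{enumerate}
\item Kim-forking equals Kim-dividing: $A \ind^{K}_{M} B$ if and only if no formula in $\tp(A/MB)$ Kim-divides over $M$ \cite[Proposition 3.19]{KR20}.
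\item Symmetry: $A \ind^{K}_{M} B$ if and only if $B \ind^{K}_{M} A$ \cite[Theorem 8.1]{KR20}.
\item Strengthened independence theorem: if $e_{0} \equiv_{M} e_{1}$, $e_{0} \ind^{K}_{M} A$, $e_{1} \ind^{K}_{M} B$, and $A \ind^{K}_{M} B$, then some $e$ satisfies $e \equiv_{MA} e_{0}$, $e \equiv_{MB} e_{1}$, and
\[
e \ind^{K}_{M} AB, \qquad A \ind^{K}_{M} eB, \qquad B \ind^{K}_{M} eA
\]
\cite[Theorem 2.13]{KrR18}.
\end{enumerate}
\end{fact}

When $T$ is NSOP$_{1}$, we use (1) and (2) without comment. They have the following well-known consequence.

\begin{lem} \label{compactness}
Assume $T$ is NSOP$_{1}$, $p(y) \in S(M)$, and $\varphi(x;y) \in L(M)$. If $\varphi$ is consistent along arbitrarily long finite independent sequences in $p$, then it is consistent along an infinite one.
\end{lem}

\begin{proof}
Fix $a \models p$. A sequence is independent in $p$ exactly when it satisfies $p(y_{i})$ and $\neg \theta(y_{<i};y_{i})$, for all $i$ and all $\theta \in L(M)$ such that $\theta(y_{<i};a)$ Kim-divides over $M$. Add the formulas $\varphi(x;y_{i})$ and apply compactness.
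\end{proof}

\section{Independent sequences witness Kim-dividing}

This section contains the main argument. We first construct the companion sequence, using one application of the strengthened independence theorem for each pair of indices $i \leq j$. Each application yields three independence statements. One lets us increase $j$, one lets us increase $i$, and the third is the independence of pairs that we are after.

\begin{lem} \label{companion}
Assume $T$ is NSOP$_{1}$ and $p \in S(M)$. Let $\langle a_{i} : i < \omega \rangle$ be an independent sequence in $p$, and let $r$ be the type over $M$ of an independent sequence in $p$ of length $2$. Then there is a sequence $\langle b_{i} : i < \omega \rangle$ such that:
\begin{enumerate}
\item $b_{i} \equiv_{Ma_{<i}b_{<i}} a_{i}$ for all $i$.
\item $(b_{i},b_{j}) \models r$ and $b_{i}b_{j} \ind^{K}_{M} b_{<i}$ for all $i < j$.
\end{enumerate}
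\end{lem}

\begin{proof}
Write $C_{i,j} = a_{<j}b_{<i}$. By induction on $i$, we choose $b_{i}$ satisfying (1) such that, for every $j \geq i$,
\begin{equation} \tag{$*$}
(b_{i},a_{j}) \models r, \qquad b_{i}a_{j} \ind^{K}_{M} C_{i,j}, \qquad a_{j} \ind^{K}_{M} C_{i+1,j}.
\end{equation}
This suffices: for $i < j$, condition (1) at $j$ gives $b_{j} \equiv_{Mb_{\leq i}} a_{j}$, so the first two clauses of $(*)$ imply (2).

Suppose $b_{<i}$ has been chosen. Then $a_{j} \ind^{K}_{M} C_{i,j}$ for all $j \geq i$. For $i = 0$ this is the hypothesis on the $a_{j}$, and for $i > 0$ it is the last clause of $(*)$ at $i-1$.

We now choose, for $j \geq i$, realizations $e_{j}$ of $p$ with $e_{j} \ind^{K}_{M} C_{i,j}$, starting from $e_{i} = a_{i}$. Given $e_{j}$, pick $e'$ with $(e',a_{j}) \models r$, so that $e' \models p$ and $e' \ind^{K}_{M} a_{j}$. Since $a_{j} \ind^{K}_{M} C_{i,j}$, we may apply Fact \ref{basic}(3) to $\tp(e_{j}/MC_{i,j})$ and $\tp(e'/Ma_{j})$. We obtain $e_{j+1} \equiv_{MC_{i,j}} e_{j}$ with $(e_{j+1},a_{j}) \models r$ and
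\[
e_{j+1} \ind^{K}_{M} C_{i,j}a_{j}, \qquad e_{j+1}a_{j} \ind^{K}_{M} C_{i,j}, \qquad a_{j} \ind^{K}_{M} C_{i,j}e_{j+1}.
\]
As $C_{i,j}a_{j} = C_{i,j+1}$, the first of these allows the construction to continue.

The types $\tp(e_{j}/MC_{i,j})$ increase with $j$. Let $b_{i}$ realize their union. Then $b_{i} \equiv_{MC_{i,i}} a_{i}$, which is (1). For $j \geq i$ we have $b_{i} \equiv_{MC_{i,j}a_{j}} e_{j+1}$, which gives $(*)$ because $C_{i,j}b_{i} = C_{i+1,j}$.
\end{proof}

The next theorem implies condition (3) of the main theorem. It does not require indiscernibility.

\begin{thm} \label{witnessing}
Assume $T$ is NSOP$_{1}$, $\varphi(x;y) \in L(M)$, and $\varphi(x;a)$ Kim-divides over $M$. Then there is $k < \omega$ such that $\varphi$ is inconsistent along every independent sequence in $\tp(a/M)$ of length $k$.
\end{thm}

\begin{proof}
By the definition of Kim-dividing and compactness, it is enough to prove the following for every $n < \omega$.

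\smallskip
\textbf{Claim}: Let $\varphi(x;y) \in L(M)$ and let $q(y)$ be a global $M$-invariant type. If $\varphi$ is inconsistent along the first $2^{n}$ terms of a Morley sequence in $q$ over $M$, then for some $k$ it is inconsistent along every independent sequence in $q|_{M}$ of length $k$.
\smallskip

We argue by induction on $n$, for all $\varphi$ and $q$ at once. For $n = 0$, take $k = 1$. Assume the claim for $n$, and let $\varphi$ and $q$ satisfy its hypothesis for $n+1$. Put
\[
p = q|_{M}, \qquad r = q^{\otimes 2}|_{M}, \qquad \psi(x;y,y') = \varphi(x;y) \wedge \varphi(x;y').
\]
Then $\psi$ is inconsistent along the first $2^{n}$ terms of a Morley sequence in $q^{\otimes 2}$ over $M$. By induction, there is $m$ such that $\psi$ is inconsistent along every independent sequence in $r$ of length $m$.

Suppose that no $k$ works for $\varphi$. By Lemma \ref{compactness}, $\varphi$ is consistent along an independent sequence $\langle a_{i} : i < \omega \rangle$ in $p$. Let $\langle b_{i} : i < \omega \rangle$ be given by Lemma \ref{companion} for this sequence and $r$. For any $i_{0} < \cdots < i_{2m-1}$, Lemma \ref{companion}(2) shows that
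\[
(b_{i_{0}},b_{i_{1}}),\ (b_{i_{2}},b_{i_{3}}),\ \ldots,\ (b_{i_{2m-2}},b_{i_{2m-1}})
\]
is an independent sequence in $r$, so $\psi$ is inconsistent along it. Hence $\varphi$ is $2m$-inconsistent along $\langle b_{i} : i < \omega \rangle$. By Lemma \ref{companion}(1) and Fact \ref{array}, $T$ has SOP$_{1}$, a contradiction.
\end{proof}

\section{Witnessing implies transitivity} \label{transitivity section}

Once all independent sequences are known to witness Kim-dividing, no special sequence has to be built in order to change the base. A Morley sequence in a type finitely satisfiable in the larger model, read backwards, will do.

\begin{thm} \label{transitivity}
Assume $T$ is NSOP$_{1}$ and $M \prec N \models T$. If $a \ind^{K}_{M} N$ and $a \ind^{K}_{N} b$, then $a \ind^{K}_{M} Nb$.
\end{thm}

\begin{proof}
Suppose not. Then there are $c \in N$ and $\varphi(z,x;y) \in L(M)$ such that $\models \varphi(c,b;a)$ and $\varphi(z,x;a)$ Kim-divides over $M$. Let $k$ be given by Theorem \ref{witnessing} for this formula. Choose a global type $q \supseteq \tp(a/N)$ finitely satisfiable in $N$, and a Morley sequence $\langle a_{i} : i < \omega \rangle$ in $q$ over $N$. Since $b \ind^{K}_{N} a$, the formula $\varphi(c,x;a)$ does not Kim-divide over $N$, so $\{\varphi(c,x;a_{i}) : i < \omega\}$ is consistent.

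For each $i < k$, we have $a_{i+1} \ldots a_{k-1} \ind^{u}_{N} a_{i}$. So every formula in $\tp(a_{i+1} \ldots a_{k-1}/Ma_{i})$ is satisfied by a tuple from $N$. No such formula Kim-divides over $M$, because $a_{i} \equiv_{N} a$ gives $N \ind^{K}_{M} a_{i}$. Thus $a_{k-1}, \ldots, a_{0}$ is an independent sequence in $\tp(a/M)$ along which $\varphi$ is consistent, contrary to the choice of $k$.
\end{proof}

\section{SOP$_{1}$ refutes witnessing and transitivity}

It remains to prove the two converse implications. Both follow from a single configuration: a formula that Kim-divides, although one tuple satisfies it at every sufficiently generic realization of a finitely satisfiable type.

\begin{lem} \label{coheir}
If $T$ has SOP$_{1}$, then there are a model $M$, a formula $\varphi(x;y)$, a type $p(x) \in S(M)$, and a global type $q(y)$ finitely satisfiable in $M$ such that:
\begin{enumerate}
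\item $\varphi(a;y) \in q$ for every $a \models p$.
\item $\varphi(x;b)$ Kim-divides over $M$ for every $b \models q|_{M}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\kappa = (2^{|T|})^{+}$. By compactness, there are $\varphi$ and $(a_{\eta})_{\eta \in 2^{<\kappa}}$ satisfying the conditions of Definition \ref{sop1}. We choose nodes $\nu_{i}$, tuples $c_{i}, d_{i}$, and an elementary chain of models $M_{i}$ of size $|T|$, starting with $\nu_{0} = \emptyset$ and any $M_{0}$. Given $\nu_{i}$ and $M_{i}$, there are $\alpha < \beta < \kappa$ such that
\[
d_{i} := a_{\nu_{i} \frown 0^{\alpha} \frown 1} \quad \text{and} \quad c_{i} := a_{\nu_{i} \frown 0^{\beta} \frown 1}
\]
have the same type over $M_{i}$. Put $\nu_{i+1} = \nu_{i} \frown 0^{\beta} \frown 1$ and take $M_{i+1} \supseteq M_{i}c_{i}d_{i}$. The $c_{i}$ lie on a branch, so some $a_{*}$ satisfies every $\varphi(x;c_{i})$. For $j > i$, the index of $d_{j}$ extends $\nu_{i} \frown 0^{\alpha} \frown 0$. Hence the formula $\chi(y,y') = \neg \exists x\,(\varphi(x;y) \wedge \varphi(x;y'))$ holds of any two of the $d_{i}$ with distinct indices.

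Let $M = \bigcup_{i < \omega} M_{i}$ and $p = \tp(a_{*}/M)$. Fix a non-principal ultrafilter on $\omega$, and let $q$ and $q'$ be the limits along it of $\tp(c_{i}/\mathbb{M})$ and $\tp(d_{i}/\mathbb{M})$. Both are finitely satisfiable in $M$, and $q|_{M} = q'|_{M}$ since $c_{i} \equiv_{M_{i}} d_{i}$ for all $i$. Every $a \models p$ satisfies every $\varphi(x;c_{i})$, which gives (1).

For (2), let $b_{0}, b_{1}$ begin a Morley sequence in $q'$ over $M$. For each $j$ we have $\chi(y,d_{j}) \in q'|_{M}$, so $\models \chi(b_{0},d_{j})$. Therefore $\chi(b_{0},y) \in q'$, and $\models \chi(b_{0},b_{1})$. So $\varphi$ is inconsistent along this Morley sequence.
\end{proof}

\begin{prop} \label{converse}
If $T$ has SOP$_{1}$, then witnessing and transitivity both fail. In fact, there are models $M \prec N$ and tuples $a,b$ with $a \ind^{u}_{M} N$, $a \ind^{u}_{N} b$, and $a \nind^{K}_{M} Nb$.
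\end{prop}

\begin{proof}
Take $M$, $\varphi$, $p$, and $q$ from Lemma \ref{coheir}. Let $a_{*} \models p$, and let $\langle b_{i} : i < \omega \rangle$ be a Morley sequence in $q$ over $Ma_{*}$. It is $\ind^{K}$-Morley over $M$, and $\varphi(x;b_{0})$ Kim-divides over $M$, yet $a_{*}$ satisfies every $\varphi(x;b_{i})$. So witnessing fails.

For transitivity, let $N \succ M$ be $|M|^{+}$-saturated, let $b \models q|_{N}$, and let $s \in S(N)$ be an extension of $p$ that is finitely satisfiable in $M$. Given $\theta(x) \in s$, saturation provides $a' \in N$ realizing $p \cup \{\theta\}$, and $\models \varphi(a';b)$ by Lemma \ref{coheir}(1). Thus $s \cup \{\varphi(x;b)\}$ is finitely satisfiable in $N$, so it has a realization $a$ with $a \ind^{u}_{N} b$. We have $a \ind^{u}_{M} N$ because $a \models s$, and $a \nind^{K}_{M} Nb$ by Lemma \ref{coheir}(2). Since $\ind^{u}$ implies $\ind^{K}$, transitivity fails.
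\end{proof}

\end{document}
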